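\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ac}{{\rm ac}}
\newcommand{\ess}{{\rm ess}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\slim}{s-lim}

\title{Scattering theory and Landau damping for the plane-symmetric
gravitational Vlasov--Poisson system: a short time-dependent proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
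\noindent We give a short proof of Weder's theorem on the spectral and
scattering theory of the plane-symmetric Antonov operator, for polytropes and
King steady states. The proof rests on one elementary estimate: along the
unperturbed motion the self-gravitation decays like $|t|^{-3/2}$, because the
induced potential is of class $C^{1,1/2}$. A compactness argument of Enss type
then determines the continuous spectrum and shows that the wave operators exist
and are complete. Birman's invariance principle, the generalized Fourier maps,
the stationary formulae, and the large time behaviour follow. The argument also
gives more than the original theorem. The Antonov operator has no singular
continuous spectrum, and the exceptional closed set of measure zero is
countable: it consists of the thresholds and the embedded eigenvalues.
\end{abstract}

\section{Introduction}

The stars of a collisionless galaxy are described by a phase-space density
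$f(t,x,v)$ that moves in its own gravitational field. Under planar symmetry,
$x,v\in\R$, $f(t,-x,-v)=f(t,x,v)$, and the Vlasov--Poisson system is
\begin{equation}\label{vp}
\partial_tf+v\,\partial_xf-\partial_xU\,\partial_vf=0,\qquad
U(t,x)=2\pi\iint|x-y|\,f(t,y,v)\,dv\,dy .
\end{equation}
Small perturbations of a steady state obey the Antonov wave equation
$\partial_t^2g+\A g=0$ \cite{ant}. In the Antonov operator $\A=\A_0-\B$, the
term $\A_0$ accounts for transport along the steady orbits and $\B$ for the
self-gravitation of the perturbation.

For polytropes and King steady states, the main result of Weder \cite{we} has
four parts.
\begin{enumerate}
\item[(I)] The absolutely continuous spectrum of $\A$ equals $\sigma(\A_0)$.
The singular spectrum embedded in it lies in a closed set of measure zero,
described by a homogeneous Lippmann--Schwinger equation. Off the thresholds,
embedded eigenvalues have finite multiplicity
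\cite[Theorems 3.5 and 3.7]{we}.
\item[(II)] The wave operators exist, are complete, and satisfy Birman's
invariance principle \cite[Theorems 5.2 and 5.3]{we}.
\item[(III)] The generalized Fourier maps are onto, diagonalize the absolutely
continuous part of $\A$, and give stationary formulae for the wave operators
\cite[Theorems 4.1 and 5.2]{we}.
\item[(IV)] Solutions with data in the absolutely continuous subspace are
Landau damped and asymptotically free \cite[Sections 6 and 7]{we}.
\end{enumerate}
The proof in \cite{we} is stationary. It begins with a limiting absorption
principle in spaces of H\"older functions on the whole energy interval, which
requires estimates on the energy-angle variables up to the elliptic point. It
then uses a boundary version of the analytic Fredholm theorem, a separate
argument for the surjectivity of the Fourier maps, and the theory of weak
Abelian wave operators.

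We prove (I)--(IV) without these steps. In the spectral representation of
$\A_0$, the components of $\B g$ are Fourier coefficients, along the orbits, of
a gravitational potential. By Poisson's equation this potential is of class
$C^{1,1/2}$. Away from the thresholds the orbits depend smoothly on the energy,
so the coefficients are $C^{1,1/2}$ in the spectral parameter. This gives decay
like $|t|^{-3/2}$ (Proposition~\ref{decay}). Since this rate is integrable,
soft arguments do the rest, and no estimate is needed at the elliptic point or
at the cutoff energy. We also find that $\A$ has no singular continuous
spectrum. We use no result of \cite{we}. Apart from textbook analysis we
use only the facts (S1)--(S3) below, from \cite{hrs}, which are
also the starting point of \cite{we}.

Section~\ref{prel} fixes the setting. Section~\ref{spec} contains the decay
estimate and part (I), and Section~\ref{wave} contains part (II).
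Section~\ref{four} proves (III) and the Lippmann--Schwinger description of the
exceptional set. Part (IV) is in Sections~\ref{land} and~\ref{scat}, and
Section~\ref{concl} concludes.

\subsection{Previous results}

Had\v zi\'c, Rein, and Straub \cite{hrs} found the essential spectrum of the
plane-symmetric Antonov operator and proved that it is strictly positive.
Propositions~\ref{poisson} and~\ref{diag} are essentially theirs, and we
include the short proofs. Eigenvalues of Antonov operators are studied in
\cite{hrs,hrss,ku,mrv}, and \cite{hrss} deduces damping in time average from
their absence. For radial perturbations in three dimensions, Moreno, Rioseco,
and Van Den Bosch \cite{mrv} show that $\B$ is relatively trace class; see
Despr\'es \cite{de} for plasmas. Trace class conditions give access to the
Kato--Birman theory, but they do not locate the singular spectrum, and
\cite{mrv} leaves the absence of singular continuous spectrum open in its
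setting. Had\v zi\'c and Schrecker \cite{hs} prove decay rates, by resolvent
estimates, for radial equilibria around a point mass. Weder \cite{we2} has
recently applied the method of \cite{we} to BGK waves.

The decomposition into outgoing and incoming states is due to Enss \cite{en}.
Defining these states by the spectral projectors of a conjugate operator is an
idea of Mourre \cite{mo}, and our compactness argument follows the form given
by Davies \cite{da} and Perry \cite{pe}. Differentiation across the streamlines
is used as a conjugate operator for shear flows in \cite{gnrs}, and expanding
the potential along the orbits is standard in galactic dynamics
\cite{bt,hrss}. Our contribution is to show that these ideas apply to $\A$
through Proposition~\ref{decay}, and that they yield all of (I)--(IV). We carry
out the arguments in full and quote no theorem of scattering theory.

\section{Preliminaries}\label{prel}

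\subsection{Notations and definitions}

Scalar products are linear in the first argument, and $\one$ denotes a
characteristic function. For a selfadjoint operator $A$ in $\HH$, $D[A]$ is the
domain, $\Sigma_{\rm p}(A)$ the set of eigenvalues, $\HH_\ac(A)$ the absolutely
continuous subspace, and
$\sigma_{\rm sing}(A)=\overline{\Sigma_{\rm p}(A)}\cup\sigma_{\rm sc}(A)$.
If $f\in\HH_\ac(A)$, then $e^{-itA}f\to0$ weakly by the Riemann--Lebesgue
lemma. Hence
\begin{equation}\label{rl}
\lim_{|t|\to\infty}\|Ke^{-itA}f\|=0,\qquad f\in\HH_\ac(A),\quad K\text{ compact}.
\end{equation}
We write $C^{\alpha}$ for the H\"older class of exponent $\alpha$, and
$C^{1,\alpha}$ for the functions with derivative in $C^\alpha$.

\subsection{Steady states}

We fix a steady state $(f_0,U_0)$ of \eqref{vp} with $f_0=\varphi(E)$,
$E=\frac12v^2+U_0(x)$, where
\[
\varphi(E)=(E_0-E)_+^k,\quad k\ge1,\qquad\text{or}\qquad
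\varphi(E)=(e^{E_0-E}-1)_+ .
\]
Let $I_0:=(U_0(0),E_0)$. On $I_0$ the function $w:=|\varphi'|$ is smooth,
positive, and bounded. From \cite[Section 2]{hrs} we take the following.
\begin{enumerate}
\item[(S1)] $U_0\in C^3(\R)$ is even, convex, and strictly increasing on
$[0,\infty)$, and $U_0(x_0)=E_0$ for some $x_0>0$.
\item[(S2)] The period $T(E)$ of the solution of $\ddot x=-U_0'(x)$ with energy
$E$ is $C^1$ on $I_0$, with $T'>0$, and has finite positive limits at both ends
of $I_0$.
\end{enumerate}
For $|x|<x_0$ Poisson's equation reads $U_0''=G(E_0-U_0)$, where
$G(y)=4\pi\sqrt{2y}\int_{-1}^1\varphi(E_0-y(1-s^2))\,ds$ is smooth for $y>0$.
So $U_0$ is smooth on $(-x_0,x_0)$. The flow is then smooth, and so is $T$ on
$I_0$, by the implicit function theorem.

Let $(x(\theta,E),v(\theta,E))$ be the point reached at time $\theta T(E)$ from
the left turning point of the orbit of energy $E$. These are the classical
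energy-angle variables. They map $(\R/\mathbb Z)\times I_0$ diffeomorphically
onto $\Omega\setminus\{0\}$, where $\Omega:=\{(x,v):E<E_0\}$, and
\begin{equation}\label{angle}
dx\,dv=T\,d\theta\,dE,\qquad v\,\partial_x-U_0'\,\partial_v=T^{-1}\partial_\theta .
\end{equation}

\subsection{Linearization. The Antonov operator}

Let $\HH$ be the subspace of $L^2(\Omega;dx\,dv/w(E))$ of functions that are
odd in $x$ and odd in $v$. Let $\D$ be the closure of
$v\,\partial_x-U_0'\,\partial_v$ defined on $\HH\cap C_0^1(\Omega)$. It takes
values in the subspace of functions that are even in each variable. We write
$L^q_{\rm o}$ for the odd functions in $L^q(-x_0,x_0)$, and set
\[
(Vu)(x,v):=v\,w(E)\,u(x),\qquad (Jg)(x):=4\pi\int v\,g(x,v)\,dv .
\]
Since $\Omega$ and $w$ are bounded, $V:L^2_{\rm o}\to\HH$ is bounded, and
$J=4\pi V^*$. The operators
\[
\A_0:=\D^*\D,\qquad \B:=VJ,\qquad \A:=\A_0-\B
\]
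are selfadjoint in $\HH$, and $\B$ is bounded and nonnegative. We quote the
Antonov bound \cite[Theorem 7.9]{hrs}.
\begin{enumerate}
\item[(S3)] $\A\ge c$ for some $c>0$.
\end{enumerate}
In particular $D[\A^{1/2}]=D[\A_0^{1/2}]=D[\D]$, and the norms $\|\A^{1/2}g\|$
and $\|\D g\|$ are equivalent. We denote by $P_\ac$ the projector onto
$\HH_\ac(\A)$. If $\delta f_\pm$ are the even and odd parts in $v$ of a
perturbation $\delta f$, the linearization of \eqref{vp} is
\begin{equation}\label{lin}
\partial_t\delta f_++\D\,\delta f_-=0,\qquad
\partial_t\delta f_--\D^*\delta f_++V\partial_xU=0,
\end{equation}
where $U$ is the potential induced by $\delta f_+$ as in \eqref{vp}.

\begin{proposition}\label{poisson}
\begin{enumerate}
\item[\rm(a)] If $g\in D[\D]$, then $Jg\in H_0^1(-x_0,x_0)$ and
$(Jg)'=4\pi\int\D g\,dv$. The operators $J\A^{-1/2}$ and $J\A_0^{-1/2}$ are
bounded from $\HH$ into $C^{1/2}[-x_0,x_0]$ and compact into $C[-x_0,x_0]$.
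\item[\rm(b)] The operators $\B\A^{-1}$, $\A^{-1}-\A_0^{-1}$, and
$\chi(\A)-\chi(\A_0)$ for $\chi\in C_0^\infty(\R)$, are compact. Moreover,
$\sigma_\ess(\A)=\sigma_\ess(\A_0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $g\in\HH\cap C_0^1(\Omega)$ the identity holds because
$\int\partial_vg\,dv=0$. Schwarz's inequality gives
$\|(Jg)'\|_{L^2}\le C\|\D g\|$, and both facts pass to the closure. The
embedding $H^1\subset C^{1/2}$ and the Arzel\`a--Ascoli theorem finish (a).
Hence $\B\A^{-1}=VJ\A^{-1}$ and $\A^{-1}-\A_0^{-1}=\A_0^{-1}\B\A^{-1}$ are
compact. For the remaining claims, approximate $s\mapsto\chi(1/s)$ uniformly on
$[0,1/c]$ by polynomials, and apply Weyl's theorem.
\end{proof}

\subsection{The spectral representation of $\A_0$}

For $l\ge1$, the map $E\mapsto(4\pi l/T(E))^2$ is a smooth diffeomorphism of
$I_0$ onto a bounded open interval $\Lambda_l$, by (S2). Let $E_l(\lambda)$ be
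its inverse. The set $\T$ of \emph{thresholds} consists of the endpoints of all
the $\Lambda_l$. A bounded set meets only finitely many $\overline{\Lambda_l}$,
so $\T$ is closed and discrete. Extending functions by zero, we regard
$\HH_{\rm sp}:=\bigoplus_{l\ge1}L^2(\Lambda_l)$ as a subspace of
$L^2(\R,\ell^2)$. With the normalization of \cite{we}, define
\[
(\F g)_l(\lambda):=c_l(\lambda)\int_0^1g(\theta,E_l(\lambda))\sin(4\pi l\theta)\,d\theta,
\qquad c_l:=-i\Big(\frac{2T(E_l)|E_l'|}{w(E_l)}\Big)^{1/2},\quad\lambda\in\Lambda_l .
\]

\begin{proposition}\label{diag}
The operator $\F:\HH\to\HH_{\rm sp}$ is unitary, and $\F\A_0\F^*$ is
multiplication by $\lambda$. Thus $\A_0$ is absolutely continuous and
$\sigma(\A_0)=\bigcup_l\overline{\Lambda_l}$.
\end{proposition}
\begin{proof}
The reflections in $v$ and in $x$ are $\theta\mapsto-\theta$ and
$\theta\mapsto\frac12-\theta$. The functions $\sqrt2\sin(4\pi l\theta)$ form an
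orthonormal basis of the functions that are odd under both. So \eqref{angle}
and Parseval's identity show that $\F$ is unitary, and that
$\|\D g\|=\|\lambda^{1/2}\F g\|$ on $\HH\cap C_0^1(\Omega)$. The image of this
set contains the finite sequences with entries in $C_0^\infty(\Lambda_l)$,
which form a core for $\lambda^{1/2}$. Hence the closed quadratic forms of
$\F\A_0\F^*$ and of $\lambda$ coincide.
\end{proof}

\section{Spectral analysis of the Antonov operator}\label{spec}

From now on $\chi$ denotes a real function in $C_0^\infty(\R\setminus\T)$, on
which constants may depend, and
\[
Z:=\chi(\lambda)\F:\HH\to L^2(\R,\ell^2).
\]
Then $Z^*Z=\chi(\A_0)^2$ and $e^{-it\A_0}Z^*=Z^*e^{-it\lambda}$. The vectors
$g$ with $g=\chi(\A_0)g$ for some $\chi$ are dense in $\HH$. Let
$S:=i\,d/d\lambda$ in $L^2(\R,\ell^2)$. The unperturbed motion translates $S$
at unit speed:
\begin{equation}\label{shift}
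e^{it\lambda}Se^{-it\lambda}=S+t .
\end{equation}
We therefore split states into outgoing and incoming parts by setting
\begin{equation}\label{Q}
P_\pm:=\one_{\{\pm S>0\}},\qquad Q_\pm:=Z^*P_\pm Z,\qquad\text{so that}\quad
Q_++Q_-=\chi(\A_0)^2 .
\end{equation}

\subsection{The decay estimate}

For $u\in L^1_{\rm o}$ let $\Psi(x):=\int_0^xu$, and define
$L(\lambda)u\in\ell^2$ by
\begin{equation}\label{L}
(L(\lambda)u)_l:=-\lambda^{1/2}c_l(\lambda)\,w(E_l(\lambda))
\int_0^1\Psi\big(x(\theta,E_l(\lambda))\big)\cos(4\pi l\theta)\,d\theta
\end{equation}
for $\lambda\in\Lambda_l$, and by $(L(\lambda)u)_l:=0$ otherwise. If $u$ is
continuous, then $v\,u(x)=T^{-1}\partial_\theta\Psi(x)$, and an integration by
parts in $\theta$ gives
\begin{equation}\label{FV}
(\F Vu)(\lambda)=L(\lambda)u .
\end{equation}
By density, \eqref{FV} holds for every $u\in L^2_{\rm o}$.

\begin{proposition}\label{decay}
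For $r\ge0$,
\begin{equation}\label{key}
\|\A^{-1}\B Z^*\one_{\{|S|\ge r\}}\|\le C(1+r)^{-3/2}.
\end{equation}
\end{proposition}
\begin{proof}
We estimate the adjoint, and may assume $r\ge1$. Let $\|f\|=1$,
$u:=J\A^{-1}f$, and $h:=Z\B\A^{-1}f=\chi L(\cdot)u$. By
Proposition~\ref{poisson}(a), $\|\Psi\|_{C^{1,1/2}}\le C$. The support of
$\chi$ meets finitely many $\Lambda_l$, each in a compact subset, and all the
functions in \eqref{L} other than $\Psi$ are smooth. So $h$ is supported in a
fixed compact set and $\|h\|_{C^{1,1/2}}\le C$. We conclude with Bernstein's
dyadic argument. By Plancherel's theorem,
\[
\int_{r\le|s|\le2r}|\hat h(s)|^2ds
\le\frac C{r^2}\int|e^{is/r}-1|^2s^2|\hat h(s)|^2ds
=\frac C{r^2}\,\|h'(\cdot+1/r)-h'\|^2\le\frac C{r^3}.
\]
Summing over $r,2r,4r,\dots$ gives $\|\one_{\{|S|\ge r\}}h\|^2\le Cr^{-3}$.
\end{proof}

\begin{proposition}\label{cook}
The wave operators $W_\pm:=\slim_{t\to\pm\infty}e^{it\A}e^{-it\A_0}$ exist.
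The operators $(W_\pm-I)Q_\pm$ and
\begin{equation}\label{K}
K:=\chi(\A)^2-Q_+W_+^*-Q_-W_-^*
\end{equation}
are compact.
\end{proposition}
\begin{proof}
We use Cook's method. By Duhamel's formula,
\begin{equation}\label{duh}
e^{it\A}\A^{-1}e^{-it\A_0}Z^*
=\A^{-1}Z^*-i\int_0^te^{i\tau\A}\A^{-1}\B Z^*e^{-i\tau\lambda}\,d\tau .
\end{equation}
Apply this to a vector $h=\one_{\{|S|\le a\}}h$. By \eqref{shift} and
\eqref{key} the integrand is $O(|\tau|^{-3/2})$. The vectors $Z^*h$, with
$\chi$ and $a$ arbitrary, are dense in $\HH$, so $e^{it\A}\A^{-1}e^{-it\A_0}$
converges strongly as $t\to\pm\infty$. By \eqref{rl} and
Proposition~\ref{poisson}(b), $e^{it\A}e^{-it\A_0}\A_0^{-1}$ has the same
limits. As $\A_0^{-1}$ has dense range, $W_\pm$ exist. Now \eqref{duh} gives
\[
(W_\pm-I)\A_0^{-1}Z^*P_\pm=(\A^{-1}-\A_0^{-1})Z^*P_\pm
-i\int_0^{\pm\infty}e^{i\tau\A}\A^{-1}\B Z^*e^{-i\tau\lambda}P_\pm\,d\tau .
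\]
The integrand is compact and norm continuous, since $\A^{-1}\B$ is compact. By
\eqref{shift} and \eqref{key} its norm is at most $C(1+|\tau|)^{-3/2}$. So the
left-hand side is compact. Replacing $\chi(\lambda)$ by $\lambda\chi(\lambda)$
removes the factor $\A_0^{-1}$, and hence $(W_\pm-I)Q_\pm$ is compact. Finally,
by \eqref{Q}, $K=\chi(\A)^2-\chi(\A_0)^2-\sum_\pm((W_\pm-I)Q_\pm)^*$.
\end{proof}

By their definition the $W_\pm$ are isometric and satisfy
$e^{-it\A}W_\pm=W_\pm e^{-it\A_0}$. Hence they intertwine all Borel functions
of $\A_0$ and $\A$, and their ranges lie in $\HH_\ac(\A)$.

\subsection{The spectrum of the Antonov operator}

\begin{theorem}\label{spectrum}
\begin{enumerate}
\item[\rm(a)] $\sigma_{\rm sc}(\A)=\emptyset$. The eigenvalues of $\A$ outside
$\T$ have finite multiplicity and have no accumulation point in
$\R\setminus\T$.
\item[\rm(b)] The set $\mathcal M:=\T\cup(\Sigma_{\rm p}(\A)\cap\sigma(\A_0))$
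is closed and countable, and
\[
\sigma_\ac(\A)=\sigma_\ess(\A)=\sigma(\A_0),\qquad
\sigma_{\rm sing}(\A)\cap\sigma_\ac(\A)\subset\mathcal M,\qquad
P_\ac=\one_{\sigma_\ess(\A)\setminus\mathcal M}(\A).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Delta\subset\R\setminus\T$ be compact and take $\chi=1$ on $\Delta$.
Since $W_\pm^*(I-P_\ac)=0$, the projector
$\one_\Delta(\A)(I-P_\ac)=\one_\Delta(\A)K(I-P_\ac)$ is compact, and so it has
finite rank. As $\T$ is countable, this proves (a). By the intertwining and
Proposition~\ref{poisson}(b),
$\sigma(\A_0)\subset\sigma_\ac(\A)\subset\sigma_\ess(\A)=\sigma(\A_0)$.
The rest follows from (a), since the complement of
$\sigma_\ess(\A)\setminus\mathcal M$ in $\sigma(\A)$ is countable and contains
every eigenvalue.
\end{proof}

\section{The wave operators}\label{wave}

Call a real Borel function $\phi$ on $\R$ \emph{admissible} if $\phi'$ exists
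and is positive at almost every point of $\sigma(\A_0)$. This includes
$\phi(\lambda)=\lambda$, and all the piecewise absolutely continuous functions
allowed in \cite[Theorem 5.3]{we}, extended by zero. Part (b) of the next
proposition is a version of the lemma behind the classical invariance principle
\cite[Section X.4]{ka}.

\begin{proposition}\label{prop}
Let $\phi$ be admissible. Then:
\begin{enumerate}
\item[\rm(a)] $\HH_\ac(\phi(\A_0))=\HH$ and $\HH_\ac(\phi(\A))=\HH_\ac(\A)$.
\item[\rm(b)] $Q_\mp e^{-it\phi(\A_0)}\to0$ strongly as $t\to\pm\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set where $\phi'>0$ is a countable union of sets on each of which
$|\phi(\lambda)-\phi(\mu)|\ge|\lambda-\mu|/n$ for some $n$. So the preimage
under $\phi$ of a null set meets $\sigma(\A_0)$ in a null set. Thus
$\phi(\A_0)$ is absolutely continuous, and so is $\phi(\A)$ on $\HH_\ac(\A)$.
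The orthogonal complement of $\HH_\ac(\A)$ is spanned by eigenvectors, by
Theorem~\ref{spectrum}. This proves (a).

For $g\in\HH$ let $h:=Zg$ and $h_t:=e^{-it\phi}h=Ze^{-it\phi(\A_0)}g$. For
$a\in\R$, the continuity of translations in $L^2$ and dominated convergence
give, as $|t|\to\infty$,
\[
(e^{iaS/t}h_t,h_t)=\int e^{it[\phi(\lambda)-\phi(\lambda-a/t)]}
\big(h(\lambda-a/t),h(\lambda)\big)_{\ell^2}\,d\lambda
\longrightarrow\int e^{ia\phi'(\lambda)}|h(\lambda)|^2d\lambda .
\]
By L\'evy's continuity theorem, the spectral measure of $S/t$ in the state
$h_t$ converges weakly to the image of $|h|^2d\lambda$ under $\phi'$. The limit
gives no mass to the closed set $(-\infty,0]$. Hence
$\one_{\{S/t\le0\}}h_t\to0$, that is, $P_\mp h_t\to0$ as $t\to\pm\infty$.
\end{proof}

\begin{theorem}\label{complete}
\begin{enumerate}
\item[\rm(a)] The wave operators are complete: they are unitary from $\HH$ onto
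$\HH_\ac(\A)$. In particular, the scattering operator $W_+^*W_-$ is unitary.
\item[\rm(b)] For every admissible $\phi$,
$\ \slim_{t\to\pm\infty}e^{it\phi(\A)}e^{-it\phi(\A_0)}=W_\pm$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $f\in\HH_\ac(\A)$ and $W_\pm^*f=0$. By \eqref{K} and the
intertwining,
\[
e^{-it\A}\chi(\A)^2f=Ke^{-it\A}f+Q_\mp e^{-it\A_0}W_\mp^*f .
\]
The right-hand side tends to zero as $t\to\pm\infty$, by \eqref{rl} and
Proposition~\ref{prop}(b). So $\chi(\A)^2f=0$ for every $\chi$. Since $\T$ is a
null set, $f=0$. This proves (a).

It suffices to prove (b) on vectors $g=\chi(\A_0)g$. Then
$g_t:=e^{-it\phi(\A_0)}g$ equals $(Q_++Q_-)g_t$, and
\[
\|W_\pm g-e^{it\phi(\A)}g_t\|=\|(W_\pm-I)g_t\|
\le\|(W_\pm-I)Q_\pm g_t\|+2\|Q_\mp g_t\| .
\]
Both terms tend to zero as $t\to\pm\infty$, by \eqref{rl} and
Propositions~\ref{cook} and~\ref{prop}.
\end{proof}

\section{The generalized Fourier maps}\label{four}

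Let $R_0(z):=(\A_0-z)^{-1}$ and $R(z):=(\A-z)^{-1}$. For nonreal $z$ the
resolvent equation gives $(I-\B R_0(z))^{-1}=I+\B R(z)$. In view of \eqref{FV},
for $f\in\HH$ and $\ve>0$ we can define
\begin{equation}\label{Feps}
(\F_{\pm,\ve}f)(\lambda):=\big[\F(I-\B R_0(\lambda\pm i\ve))^{-1}f\big](\lambda)
=(\F f)(\lambda)+L(\lambda)JR(\lambda\pm i\ve)f .
\end{equation}

\begin{theorem}\label{fourier}
The generalized Fourier maps $\F_\pm:=\slim_{\ve\downarrow0}\F_{\pm,\ve}$ exist
as operators from $\HH$ to $\HH_{\rm sp}$. For every Borel function $\phi$,
\[
\F_\pm^*\F_\pm=P_\ac,\qquad \F_\pm\F_\pm^*=I,\qquad
\phi(\A)P_\ac=\F_\pm^*\,\phi(\lambda)\,\F_\pm,\qquad W_\pm=\F_\pm^*\F .
\]
\end{theorem}
\begin{proof}
Insert
$R(\lambda\pm i\ve)=i\int_0^{\pm\infty}e^{-\ve|t|}e^{it\lambda}e^{-it\A}\,dt$
into \eqref{Feps}. By \eqref{FV}, Fubini's theorem, and an integration by
parts,
\[
\F_{\pm,\ve}f
=\F\Big(f+i\int_0^{\pm\infty}e^{-\ve|t|}e^{it\A_0}\B e^{-it\A}f\,dt\Big)
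=\F\int_0^\infty\ve e^{-\ve t}e^{\pm it\A_0}e^{\mp it\A}f\,dt .
\]
Thus $\|\F_{\pm,\ve}\|\le1$. If $f\in\HH_\ac(\A)$, then
$e^{\pm it\A_0}e^{\mp it\A}f\to W_\pm^*f$ as $t\to\infty$ by completeness, so
$\F_{\pm,\ve}f\to\F W_\pm^*f$. If $\A f=\mu f$, then
$\F_{\pm,\ve}f=\ve(\ve\mp i(\lambda-\mu))^{-1}\F f\to0=\F W_\pm^*f$. By
Theorem~\ref{spectrum} these vectors span $\HH$. Hence $\F_\pm=\F W_\pm^*$, and
the four identities follow from Theorem~\ref{complete}(a) and the intertwining.
\end{proof}

In \cite{we} the exceptional set and the maps $\F_\pm$ are described through
boundary values on the real axis. The next proposition recovers these
descriptions, by the classical argument for H\"older exponents above $1/2$
(compare \cite{ag} and \cite[Chapter 4]{ya}). Nothing else in the paper depends
on it. Let $X$ be the space of $f\in\HH$ such that $\F f$ is locally H\"older
continuous on $\R\setminus\T$, with some positive exponent.

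\begin{proposition}\label{bv}
Let $\gamma\in\R\setminus\T$. The limits
$(\B R_0)_\pm(\gamma)f:=\lim_{\ve\downarrow0}\B R_0(\gamma\pm i\ve)f$ exist in
$\HH$ for $f\in X$, and define operators on $X$. If
$\gamma\in\Sigma_{\rm p}(\A)$, both operators have the eigenvalue $1$.
Otherwise $I-(\B R_0)_\pm(\gamma)$ are bijections of $X$. For $f\in X$ and
almost every $\gamma$,
\begin{equation}\label{point}
(\F_\pm f)(\gamma)=\big[\F(I-(\B R_0)_\pm(\gamma))^{-1}f\big](\gamma).
\end{equation}
\end{proposition}
\begin{proof}
If $u\in L^q_{\rm o}$ with $1<q<\infty$, then $\Psi\in C^{1-1/q}$. So, by
\eqref{L}, $L(\lambda):L^q_{\rm o}\to\ell^2$ is locally $C^{1-1/q}$ in operator
norm on $\R\setminus\T$. We use $q=4$, and $q=4/3$ for the adjoint
$L(\lambda)^*:\ell^2\to L^4_{\rm o}$. In particular $VL^4_{\rm o}\subset X$.
Take $\chi=1$ near $\gamma$. Since $J=4\pi V^*$,
\[
N(z)f:=JR_0(z)f=JR_0(z)(I-\chi(\A_0))f
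+4\pi\int\frac{\chi(\lambda)L(\lambda)^*(\F f)(\lambda)}{\lambda-z}\,d\lambda .
\]
As $z=\gamma\pm i\ve\to\gamma$, the first term converges in $L^4_{\rm o}$ by
Proposition~\ref{poisson}(a). So does the integral when $f\in X$: its numerator
is H\"older continuous, so one subtracts the value at $\gamma$ near $\gamma$
and uses dominated convergence. Call the limit $N_\pm f$. Then
$(\B R_0)_\pm(\gamma)=VN_\pm$. For $f=Vu$ the bounds are uniform in
$\|u\|_{L^4}\le1$. Hence the compact operators $N(\gamma\pm i\ve)V$ on
$L^4_{\rm o}$ converge in norm, and $N_\pm V$ is compact. Also, as $\A_0$ has
no eigenvalues, $R_0(\gamma\pm i\ve)(\A_0-\gamma)\psi\to\psi$ for
$\psi\in D[\A_0]$. Therefore, for $u\in L^4_{\rm o}$,
\begin{equation}\label{imp}
Vu=(\A_0-\gamma)\psi\quad\Longrightarrow\quad N_\pm Vu=J\psi .
\end{equation}

If $\A\psi=\gamma\psi$ with $\psi\ne0$, then \eqref{imp} with $u=J\psi$ shows
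that $\B\psi=(\A_0-\gamma)\psi\ne0$ is a fixed point of $VN_\pm$. Conversely,
let $u=N_\pm Vu\ne0$. Then
\[
0={\rm Im}\,(N_\pm Vu,u)_{L^2}
=4\pi\lim_{\ve\downarrow0}{\rm Im}\,(R_0(\gamma\pm i\ve)Vu,Vu)
=\pm4\pi^2|L(\gamma)u|^2 .
\]
So $|L(\lambda)u|\le C|\lambda-\gamma|^{3/4}$ near $\gamma$, and
$(\lambda-\gamma)^{-1}L(\lambda)u$ is square integrable. Thus
$Vu=(\A_0-\gamma)\psi$ for some $\psi\in D[\A_0]$. By \eqref{imp}, $u=J\psi$,
whence $\psi\ne0$ and $\A\psi=\gamma\psi$.

If $\gamma\notin\Sigma_{\rm p}(\A)$, the Fredholm alternative now shows that
$I-N_\pm V$ is invertible. Apply the identity $(I-VN)^{-1}=I+V(I-NV)^{-1}N$
with $N=N_\pm$ and with $N=N(\gamma\pm i\ve)$. It shows that $I-VN_\pm$ is a
bijection of $X$, and that $(\F_{\pm,\ve}f)(\gamma)$ converges to the
right-hand side of \eqref{point}. This pointwise limit agrees almost everywhere
with the limit in $\HH_{\rm sp}$.
\end{proof}

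\begin{remark}
Thus $\mathcal M$ consists of the thresholds and of the points of
$\sigma(\A_0)$ where $(\B R_0)_\pm$ has the eigenvalue $1$, which is the
characterization in \cite{we}. There H\"older continuity is imposed up to the
ends of $I_0$. The test functions and fixed points used there belong to $X$, so
the maps $\F_\pm$ are the same. For the same reason the exceptional set of
\cite{we}, which contains the thresholds and the embedded eigenvalues, contains
nothing else.
\end{remark}

\section{Landau damping and large time dynamics}\label{land}

Damping follows from compactness and \eqref{rl}, as in \cite{we}. We state it
in the uniform norm, which controls the $L^2$ norm used there for the force.

\begin{theorem}\label{damping}
Let $g\in D[\D]$ be orthogonal to the eigenvectors of $\A$; equivalently,
$g\in D[\D]\cap\HH_\ac(\A)$. Let $\delta f$ solve \eqref{lin} with
$\delta f_+(0)=0$ and $\delta f_-(0)=g$.
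\begin{enumerate}
\item[\rm(a)] The force $\mathbf F:=-\partial_xU$, the potential $U$, and their
first time derivatives tend to zero uniformly on $[-x_0,x_0]$ as
$|t|\to\infty$.
\item[\rm(b)] We have $\lim_{t\to\pm\infty}\|\delta f_-(t)-g_\pm(t)\|=0$, where
\[
g_\pm(t):=\tfrac12\big(e^{-it\sqrt{\A_0}}\,W_\pm^*g+e^{it\sqrt{\A_0}}\,W_\mp^*g\big)
\]
solves the unperturbed equation $\partial_t^2g_\pm+\A_0g_\pm=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\xi(t):=\int_0^t\delta f_-$. The first equation in \eqref{lin} says that
$\delta f_+=-\D\xi$. By Proposition~\ref{poisson}(a) the induced density is
$-(J\xi)'/4\pi$, and an integration by parts gives
\begin{equation}\label{U}
U(t,x)=-\frac12\int_{-x_0}^{x_0}{\rm sign}(x-y)\,(J\xi(t))(y)\,dy,\qquad
\mathbf F=J\xi .
\end{equation}
The second equation in \eqref{lin} becomes $\partial_t^2\xi+\A\xi=0$, so
$\xi=\A^{-1/2}\sin(t\sqrt\A)g$. Hence
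\[
\mathbf F=J\A^{-1/2}\sin(t\sqrt\A)\,g,\qquad
\partial_t\mathbf F=J\A^{-1/2}\cos(t\sqrt\A)\,\A^{1/2}g .
\]
The vectors $g$ and $\A^{1/2}g$ lie in $\HH_\ac(\sqrt\A)$, and $J\A^{-1/2}$ is
compact into $C[-x_0,x_0]$. So (a) follows from \eqref{rl} and \eqref{U}. Since
$\delta f_-=\cos(t\sqrt\A)g$, part (b) is Theorem~\ref{complete} with
$\phi(\lambda)=|\lambda|^{1/2}$.
\end{proof}

By \eqref{angle} and d'Alembert's formula, $g_\pm(t)$ is the odd part in $v$ of
a function of $(\theta-t/T(E),E)$. In this sense the perturbation is
asymptotically transported along the orbits of the steady state.

\section{Scattering for the Antonov wave equation}\label{scat}

In terms of $h=(\partial_tg,\sqrt\A\,g)\in\HH\oplus\HH$, the Antonov wave
equation is $i\partial_th=Hh$, where
\[
H:=\mathcal C\begin{bmatrix}\sqrt\A&0\\0&-\sqrt\A\end{bmatrix}\mathcal C^*,
\qquad \mathcal C:=\frac1{\sqrt2}\begin{bmatrix}-i&i\\1&1\end{bmatrix}.
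\]
Define $H_0$ in the same way from $\A_0$. As in \cite[Section 7]{we}, the
invariance principle applies to each diagonal entry. By
Theorem~\ref{complete},
\[
\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
=\mathcal C\begin{bmatrix}W_\pm&0\\0&W_\mp\end{bmatrix}\mathcal C^* .
\]
These operators are isometric with range $\HH_\ac(\A)\oplus\HH_\ac(\A)$, the
absolutely continuous subspace of $H$. So they are complete, and the associated
scattering operator is unitary.

\section{Conclusions}\label{concl}

The spectral and scattering theory of the plane-symmetric Antonov operator
follows from the regularity supplied by Poisson's equation and the strict
monotonicity of the period, through the estimate \eqref{key}. Since there is no
singular continuous spectrum, every finite energy solution of the Antonov wave
equation is the sum of a superposition of eigenmodes and of a solution that
scatters. The argument does not decide whether embedded eigenvalues exist, and
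it gives no rate for the damping.

\end{document}
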